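\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\bf A Short Proof of the Existence and Regularity\\
of the Attractor for the Weakly Damped\\
KdV Equation with a Rough Force on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract}\quad
Li and Wu proved that the weakly damped periodic Korteweg--de Vries equation
with a force $f\in\dot H^s(\T)$, $-\frac12<s<0$, has a global attractor in
$\dot H^s(\T)$ which is compact in $H^{s+3}(\T)$. We derive this theorem from
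the standard local theory and two energy identities, one for the Gardner
transform of a solution and one for the difference of two solutions. The proof
also covers $s=-\frac12$, and it shows that the attractor, translated by
$-\partial_x^{-3}f$, is bounded in $H^3(\T)$.}

\medskip
\noindent{\small{\bf Keywords:} Korteweg--de Vries equation, global attractor,
asymptotic smoothing, Gardner transform.}

\medskip
\noindent{\small{\bf Mathematics Subject Classification:} 35Q53, 35B41}

\section{Introduction}

This paper concerns the large time dynamics of the problem
\begin{align}
&u_t+u_{xxx}+\tfrac12(u^2)_x+\gamma u=f,\qquad x\in\T=\R/2\pi\Z,\ t>0,\label{KdV}\\
&u(x,0)=u_0(x)\in\dot H^s(\T).\label{data}
\end{align}
Here $\gamma>0$ is a constant, $f\in\dot H^s(\T)$ does not depend on time, all
functions are real, and the dot indicates mean zero. A global attractor is a
compact set $\A\subset\dot H^s$ which attracts every bounded set and satisfies
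$S(t)\A=\A$ for $t\ge0$, where $S(t)$ is the solution map.

For $\gamma=0$ and $f=0$, well-posedness is due to Bourgain \cite{B} for $s\ge0$,
and to Kenig, Ponce and Vega \cite{KPV} and Colliander, Keel, Staffilani,
Takaoka and Tao \cite{CKSTT1} for $s\ge-\frac12$. The study of the attractor
began with Ghidaglia \cite{Gh}. For $f\in\dot L^2$, Goubet \cite{Go} constructed
it in $\dot L^2$ and proved that it is compact in $H^3$; Erdo\u{g}an and Tzirakis
\cite{ET} later gave a simpler existence proof. Still for $f\in\dot L^2$, the
phase space was enlarged to $\dot H^s$ by Tsugawa \cite{Ts1} for $s>-\frac38$ and
by Yang \cite{Y} for $s\ge-\frac12$, and Shan \cite{Sh} has recently treated a
multivalued semiflow in $\dot H^{-1}$. The case of a force in $\dot H^s$,
$-\frac12<s<0$, is the theorem of Li and Wu \cite{LW}. They obtain an absorbing
ball from the I-method with two correction terms. They then split the solution
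into a decaying and a regular part, control both by commutator estimates in
Bourgain spaces, and reach compactness in $H^{s+3}$ by Ball's energy argument.

We replace these steps by two computations in physical space. In Section 3 we
subtract from $u$ a small stationary function $g$ which absorbs the rough part
of $f$, and write $u-g=r_x+\kappa r-\frac16r^2$ with $\kappa$ large. The $L^2$
energy identity for $r$ shows that a fixed ball of $L^2$ attracts all bounded
sets of $\dot H^s$. This gives global existence, the attractor, and its
boundedness in $L^2$ at once. In Section 4 an energy identity with one cubic
correction shows that, for two orbits on the attractor, the supremum in time of
the $L^2$ distance is controlled by that of the $H^{-3}$ distance. In Section 5
we compare an orbit with its own time translates and find that $u_t$ is bounded
in $L^2$. The equation then gives the three derivatives. Bourgain spaces enter
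only through the local theory, and no earlier result on attractors of
\eqref{KdV} is used.

Several of the ideas are borrowed. The transform is Gardner's \cite{MGK}; see
\cite{AMV,BK} for its use, and that of the Miura map, at low regularity. The
norms $\|\cdot\|_\kappa$ below and the integration in $\kappa$ come from Killip,
Vi\c{s}an and Zhang \cite{KVZ}. The closest precedent for Section 3 is
\cite{Sh}. There the perturbation determinant of \cite{KVZ} yields an estimate
like \eqref{diss} for $u$ itself, and letting $\kappa\to\infty$ bounds the
attractor in $L^2$ when $f\in L^2$. The Gardner transform needs no spectral
theory and handles the extra term $(g(u-g))_x$ by the product rule, which is how
we reach rough forces. A stationary profile is subtracted also in
\cite{Ts2,M,LW,ET}. The cubic correction is the usual first normal form step
(compare \cite{BIT,ET}), and deducing time regularity from an estimate for
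differences is the idea of the quasi-stability method of Chueshov and Lasiecka
\cite{CL}.

\medskip
{\bf Notations.} We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for
$A\lesssim B\lesssim A$. Constants may always depend on the Sobolev indices;
other dependence is stated. The norm of $L^2(\T)$ is $\|\cdot\|$, and integrals
without limits are over $\T$. We set
$\hat h(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}h\,dx$,
$\langle\xi\rangle=(1+\xi^2)^{1/2}$ and
$\|h\|_{H^s}=\|\langle\xi\rangle^s\hat h\|_{\ell^2}$. The projection onto the
frequencies $|\xi|\le N$ is $P_N$, and $Q_N=1-P_N$. Finally, $\partial_x^{-1}$ is
the mean zero primitive of a mean zero function.

\medskip
The result is the following. For $s>-\frac12$, its first assertion is
Theorem 1.1 of \cite{LW}.

\begin{thm}\label{main}
Let $-\frac12\le s<0$, $\gamma>0$ and $f\in\dot H^s(\T)$. Then
\eqref{KdV}--\eqref{data} has a global attractor $\A$ in $\dot H^s(\T)$, and
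$\A$ is compact in $H^{s+3}(\T)$. Moreover, $\A-\partial_x^{-3}f$ is bounded in
$H^3(\T)$.
\end{thm}

\section{Function Spaces and Preliminary Estimates}

For functions of $(x,t)$ with space-time Fourier transform $\hat u(\xi,\tau)$,
put $\lambda=\tau-\xi^3$ and
\begin{gather*}
\|u\|_{X_{\sigma,b}}=\|\langle\xi\rangle^\sigma\langle\lambda\rangle^b\hat u\|_{\ell^2_\xi L^2_\tau},\qquad
\|u\|_{Y^\sigma}=\|u\|_{X_{\sigma,1/2}}+\|\langle\xi\rangle^\sigma\hat u\|_{\ell^2_\xi L^1_\tau},\\
\|u\|_{Z^\sigma}=\|u\|_{X_{\sigma,-1/2}}+\|\langle\xi\rangle^\sigma\langle\lambda\rangle^{-1}\hat u\|_{\ell^2_\xi L^1_\tau}.
\end{gather*}
By Cauchy--Schwarz, $X_{\sigma,-1/3}\subset Z^\sigma$. For $0<\delta\le1$, let
$Y^\sigma_\delta$ be the space of restrictions to $[0,\delta]$ of the real
elements of $Y^\sigma$ with zero mean in $x$, with the quotient norm. Let
$W(t)=e^{-t\partial_x^3}$ and $\D h=\int_0^tW(t-t')h(t')\,dt'$. We quote the
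following linear estimates. The last one is Bourgain's \cite{B}.

\begin{lem}[{\cite[Section 3]{CKSTT2}}]\label{lin}
We have $Y^\sigma\subset C_b(\R;H^\sigma)$ and, for $\phi$ and $h$ of zero mean,
\[
\|W(t)\phi\|_{Y^\sigma_\delta}\lesssim\|\phi\|_{H^\sigma},\qquad
\|\D h\|_{Y^\sigma_\delta}\lesssim\|h\|_{Z^\sigma}.
\]
Moreover, $\|u\|_{L^4(\T\times\R)}\lesssim\|u\|_{X_{0,1/3}}$.
\end{lem}

The next lemma is the classical bilinear estimate \cite{B,KPV,CKSTT1} in the
form needed for large data. We include the proof so that the power of $\delta$
can be checked.

\begin{lem}\label{bil}
For $-\frac12\le\sigma\le0$, $f\in\dot H^{-1}$ and $u_1,u_2\in Y^\sigma_\delta$,
\begin{gather*}
\|\D f\|_{Y^\sigma_\delta}\lesssim\|f\|_{H^{-1}},\qquad
\|\D u_1\|_{Y^\sigma_\delta}\lesssim\delta^{1/2}\|u_1\|_{Y^\sigma_\delta},\\
\|\D\partial_x(u_1u_2)\|_{Y^\sigma_\delta}\lesssim\delta^{1/6}\|u_1\|_{Y^\sigma_\delta}\|u_2\|_{Y^\sigma_\delta}.
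\end{gather*}
\end{lem}

\begin{proof}
Fix $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[0,1]$. Since
$\langle\lambda\rangle^{-1}\lesssim\langle\tau\rangle\langle\xi\rangle^{-3}$, we
have $\|\eta(t)f\|_{Z^0}\lesssim\|f\|_{H^{-3/2}}$, which gives the first bound.

Normalize $u_1,u_2$, extend them to $t\in\R$, and multiply by
$\eta_\delta=\eta(t/\delta)$. This multiplication is uniformly bounded on
$Y^\sigma$ by Young's inequality, because $\|\hat\eta_\delta\|_{L^1}$ and
$\||\tau|^{1/2}\hat\eta_\delta\|_{L^2}$ do not depend on $\delta$. Thus
$\|u_j\|_{Y^\sigma}\lesssim1$ and $\|u_j\|_{X_{\sigma,0}}\lesssim\delta^{1/2}$,
which gives the second bound. By interpolation,
$\|u_j\|_{X_{\sigma,1/3}}\lesssim\delta^{1/6}$.

Put $U_j=\langle\xi\rangle^\sigma|\hat u_j|$. For nonzero $\xi_1$, $\xi_2$ and
$\xi=\xi_1+\xi_2$, let $\Omega=|\xi\xi_1\xi_2|$. As $|\xi|\le2|\xi_1\xi_2|$, we
have $|\xi|^{1+\sigma}|\xi_1\xi_2|^{-\sigma}\le2\Omega^{1/2}$. So it suffices to
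estimate in $Z^0$ the convolution of $U_1$ and $U_2$ with the weight
$\Omega^{1/2}$. Since $|\lambda-\lambda_1-\lambda_2|=3\Omega$, one of
$|\lambda_1|,|\lambda_2|,|\lambda|$ is at least $\Omega$. In the first two cases
we use $L^2\cdot L^4\subset L^{4/3}\subset X_{0,-1/3}\subset Z^0$. If
$|\lambda|\ge\Omega$, then $L^4\cdot L^4\subset L^2$ controls the $X_{0,-1/2}$
norm. For the rest of the $Z^0$ norm, note that in this case
\[
\Omega^{1/2}\langle\lambda\rangle^{-1}\le\Omega^{-5/18}\langle\lambda\rangle^{-2/9}
\lesssim|\xi|^{-5/9}\langle\lambda\rangle^{-2/9}.
\]
Here $|\xi|^{-5/9}\in\ell^2(\Z\setminus\{0\})$ and
$\langle\lambda\rangle^{-2/9}\in L^5_\tau$. By the inequalities of H\"older and
Young, the contribution is at most a constant times
\[
\|U_1*U_2\|_{\ell^\infty_\xi L^{5/4}_\tau}
\le\|U_1\|_{\ell^2_\xi L^1_\tau}\|U_2\|_{\ell^2_\xi L^{5/4}_\tau}
\lesssim\|u_1\|_{Y^\sigma}\|u_2\|_{X_{\sigma,1/3}}\lesssim\delta^{1/6}.\qedhere
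\]
\end{proof}

We turn to the Gardner transform. For $\kappa\ge1$ set
\[
\|h\|_\kappa=\|(\partial_x+\kappa)^{-1}h\|
=\Big(\sum_{\xi\in\Z}\frac{|\hat h(\xi)|^2}{\xi^2+\kappa^2}\Big)^{1/2}\le\|h\|_{H^{-1}}.
\]
Since $|\hat h|\le(2\pi)^{-1/2}\|h\|_{L^1}$ and
$\sum_\xi(\xi^2+\kappa^2)^{-1}\le2\pi/\kappa$, we have
\begin{equation}\label{prod}
\|h\|_\kappa\le\kappa^{-1}\|h\|,\qquad
\|h_1h_2\|_\kappa\le\kappa^{-1/2}\|h_1\|\,\|h_2\|.
\end{equation}

\begin{lem}\label{gardner}
If $\|w\|_\kappa\le\frac12\kappa^{1/2}$, there is a unique $r\in L^2(\T)$ with
$\|r\|\le\kappa^{1/2}$ and
\[
w=r_x+\kappa r-\tfrac16r^2.
\]
The map $w\mapsto r$ is smooth from $H^{-1}$ to $L^2$, and $r$ is a smooth
function if $w$ is. With $L=\partial_x+\kappa-\frac13r$, we have
\begin{equation}\label{equiv}
\tfrac56\|r\|\le\|w\|_\kappa\le\tfrac76\|r\|,\qquad
\|y\|\le\tfrac32\|Ly\|_\kappa\quad\text{for all }y\in L^2.
\end{equation}
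\end{lem}

\begin{proof}
By \eqref{prod}, the map $r\mapsto(\partial_x+\kappa)^{-1}(w+\frac16r^2)$ sends
the ball $\|r\|\le\kappa^{1/2}$ into its interior and has Lipschitz constant
$\frac13$ there. Its fixed point depends smoothly on $w$ by the implicit function
theorem, and the differential equation gives smoothness in $x$. Finally,
\eqref{prod} gives $\|r^2\|_\kappa\le\|r\|$ and $\|ry\|_\kappa\le\|y\|$, and
\eqref{equiv} follows.
\end{proof}

\section{Well-posedness and a Compact Attracting Set}

\subsection{Local Solutions}

\begin{prop}\label{lwp}
Let $-\frac12\le\sigma\le0$ and $\rho>0$. There is
$\delta=\delta(\sigma,\rho,\gamma)>0$ such that, for $u_0,f$ of zero mean with
$\|u_0\|_{H^\sigma}+\|f\|_{H^{-1}}\le\rho$, equation \eqref{KdV} has a unique
solution $u\in Y^\sigma_\delta$ with $u(0)=u_0$. It satisfies
$\|u\|_{Y^\sigma_\delta}\lesssim\rho$ and is a Lipschitz function of
$(u_0,f)\in H^\sigma\times H^{-1}$. If $u_0$ and $f$ are smooth, then so is $u$.
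\end{prop}

\begin{proof}
By Lemmas \ref{lin} and \ref{bil}, the map
$u\mapsto W(t)u_0+\D\big(f-\gamma u-\frac12(u^2)_x\big)$ is a contraction on a
ball of radius $C\rho$ in $Y^\sigma_\delta$ once $\delta^{1/6}(\rho+\gamma)$ is
small. The same estimates, on shorter intervals, give uniqueness in the whole
space. The fixed point is a Lipschitz and smooth function of $(u_0,f)$, and it
commutes with translations in $x$. For smooth data we may therefore differentiate
with respect to the translation parameter, and we get
$\partial_x^ku\in Y^\sigma_\delta$ for every $k$. The equation then gives
smoothness in $t$.
\end{proof}

In particular, the solution does not depend on the choice of $\sigma$, and it is
the limit in $Y^\sigma_\delta$ of the smooth solutions with data $(P_nu_0,P_nf)$.

\subsection{The Dissipative Estimate and Global Solutions}

From now on $-\frac12\le s<0$ and $f\in\dot H^s$. Fix $N$ so large that
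$\sum_{|\xi|>N}\xi^{-2}|\hat f(\xi)|\le\gamma/10$, and set
\[
g=\partial_x^{-3}Q_Nf,\qquad F=P_Nf-gg_x-\gamma g,\qquad R=4\|F\|/\gamma.
\]
Then $g\in H^2$, $\|g_x\|_{L^\infty}\le\gamma/10$ and $F\in L^2$. The function
$w=u-g$ solves
\begin{equation}\label{eqw}
w_t+w_{xxx}+(w+g)w_x+g_xw+\gamma w=F.
\end{equation}
We write $\kappa_0=\max\{1,\,4(2\|w(0)\|_{H^{-1}}+R)^2\}$.

\begin{lem}\label{key}
Suppose that $f$ is smooth and that $u$ is a smooth solution on $[0,T]$. Then for
all $\kappa>\kappa_0$ and $t\in[0,T]$,
\begin{equation}\label{diss}
\|w(t)\|_\kappa\le2e^{-\gamma t/2}\|w(0)\|_\kappa+R/\kappa.
\end{equation}
\end{lem}

\begin{proof}
The right side of \eqref{diss} is less than $\frac12\kappa^{1/2}$. By continuity,
it is enough to prove \eqref{diss} on an interval $[0,T']$ on which
$\|w\|_\kappa\le\frac12\kappa^{1/2}$. There Lemma \ref{gardner} gives $w=r_x+p$
with $p=\kappa r-\frac16r^2$. We have
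\begin{gather*}
w=Lr+\tfrac16r^2,\qquad w_t=Lr_t,\qquad w_x=Lr_x,\qquad
w_{xxx}=Lr_{xxx}-r_xr_{xx},\\
(w+g)w_x=(p+g)w_x+r_x(r_{xx}+p_x)=L\big((p+g)r_x\big)+r_xr_{xx}-g_xr_x.
\end{gather*}
When these are inserted in \eqref{eqw}, the terms $r_xr_{xx}$ cancel, and
$g_xw-g_xr_x=g_xp$. Hence
\[
Ly=F-\kappa g_xr+\tfrac16(g_x-\gamma)r^2,\qquad\text{where}\quad
y=r_t+r_{xxx}+(p+g)r_x+\gamma r.
\]
No derivative of $r$ is left on the right side of the first equation. By
\eqref{prod}, \eqref{equiv} and $\|r\|\le\kappa^{1/2}$,
\[
\|y\|\le\frac32\Big(\frac{\|F\|}{\kappa}+\frac{\gamma}{10}\|r\|+\frac{11\gamma}{60}\|r\|\Big)
=\frac{3\|F\|}{2\kappa}+\frac{17\gamma}{40}\|r\|.
\]
Now multiply the definition of $y$ by $r$ and integrate. Since $rr_{xxx}$ and
$prr_x$ are derivatives,
\[
\frac12\frac{d}{dt}\|r\|^2+\gamma\|r\|^2=\int yr+\frac12\int g_xr^2
\le\frac{3\|F\|}{2\kappa}\|r\|+\frac\gamma2\|r\|^2.
\]
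Thus $\|r(t)\|\le e^{-\gamma t/2}\|r(0)\|+3\|F\|/(\gamma\kappa)$, and
\eqref{equiv} gives \eqref{diss}.
\end{proof}

\begin{prop}\label{gwp}
The problem \eqref{KdV}--\eqref{data} generates a semigroup $S(t)$, $t\ge0$, of
continuous maps on $\dot H^s$. The set
\[
\K=g+\{h\in\dot L^2:\|h\|\le2R+1\}
\]
is compact in $\dot H^s$ and attracts every bounded subset of $\dot H^s$.
\end{prop}

\begin{proof}
Let $f$ and $u$ be smooth, and let $K>\kappa_0$. Since
$\|P_Kw\|\le\sqrt2K\|w\|_K$, Lemma \ref{key} gives
\begin{equation}\label{low}
\|P_Kw(t)\|\le3Ke^{-\gamma t/2}\|w(0)\|_{H^s}+2R.
\end{equation}
For $-1<s<0$ we have
$\int_K^\infty(\xi^2+\kappa^2)^{-1}\kappa^{1+2s}\,d\kappa\sim(\xi^2+K^2)^s$.
Squaring \eqref{diss} and integrating against $\kappa^{1+2s}\,d\kappa$ over
$\kappa>K$, we therefore get
\begin{equation}\label{high}
\|Q_Kw(t)\|_{H^s}\lesssim e^{-\gamma t/2}\|w(0)\|_{H^s}+K^sR.
\end{equation}

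For general $u_0,f\in\dot H^s$, apply this to the smooth solutions $u_n$ with data
$(P_nu_0,P_nf)$. The same $N$ works for every $n$, and the corresponding $g_n$
and $F_n$ converge to $g$ in $H^2$ and to $F$ in $L^2$. So \eqref{low} and
\eqref{high} bound $\|u_n(t)\|_{H^s}$ uniformly in $n$ and $t$. Iterating
Proposition \ref{lwp} with $\sigma=s$ and a fixed time step, we see that the
$u_n$ are global and converge in $C([0,T];H^s)$, for every $T$, to a global
solution $u$. This solution satisfies \eqref{low} and \eqref{high}. The same
iteration shows that $S(t)$ is Lipschitz on bounded sets.

The set $\K$ is compact because $s<0$. Given a bounded set $B\subset\dot H^s$ and
$\varepsilon>0$, choose $K$ such that $K^sR\le\varepsilon$ and $K>\kappa_0$ for
all $u_0\in B$. For large $t$, uniformly in $u_0\in B$, \eqref{low} shows that
$g+P_Kw(t)\in\K$. By \eqref{high}, the distance from this point to $u(t)$ is
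$O(\varepsilon)$.
\end{proof}

\section{Difference of Two Solutions}

In this section constants may depend on $\gamma$, $\|f\|_{H^{-1}}$ and the number
$\rho$ below.

\begin{prop}\label{diff}
Let $u_1,u_2$ be solutions of \eqref{KdV} defined for all $t\in\R$, with
$\|u_j(t)\|\le\rho$ for all $t$. Then
\[
\sup_{t\in\R}\|u_1(t)-u_2(t)\|\lesssim\sup_{t\in\R}\|u_1(t)-u_2(t)\|_{H^{-3}}.
\]
\end{prop}

\begin{proof}
Put $v=u_1-u_2$, $V=\partial_x^{-1}v$ and $a=\frac12(u_1+u_2)$. Then
\[
V_t+V_{xxx}+\gamma V=-q,\qquad a_t+a_{xxx}+\gamma a=\beta_x,
\]
where $q=av-\frac1{2\pi}\int av$ and
$\beta=\partial_x^{-1}f-\frac14(u_1^2+u_2^2)$. For smooth solutions, integration
by parts and the identity $(V^2)_{xxx}-2VV_{xxx}=3(v^2)_x$ give
\begin{align*}
\frac{d}{dt}\int v^2+2\gamma\int v^2&=-\int a_xv^2,\\
\frac{d}{dt}\int aV^2+3\gamma\int aV^2&=-3\int a_xv^2-2\int(\beta v+aq)V.
\end{align*}
The term containing $a_x$ drops out for $E=\|v\|^2-\frac13\int aV^2$:
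\[
E'+2\gamma E=\frac13\int(\gamma aV+2\beta v+2aq)V.
\]
By H\"older's inequality and $\|V\|\le\|v\|$,
\begin{equation}\label{E}
|E'+2\gamma E|\lesssim m(t)\,\|v\|\,\|V\|_{L^\infty},\qquad
m=1+\|u_1\|_{L^4}^2+\|u_2\|_{L^4}^2.
\end{equation}

Now apply Proposition \ref{lwp} with $\sigma=0$ at an arbitrary initial time
$t_0$, and recall that $Y^0_\delta$ embeds in $C_tL^2_x\cap L^4_{x,t}$. On
$[t_0,t_0+\delta]$, with $\delta$ independent of $t_0$, the $u_j$ are limits in
this space of smooth solutions with the force $P_nf$. Hence \eqref{E} holds for
the given solutions in integrated form. Moreover,
$\int_{t_0}^{t_0+\delta}m\,dt\lesssim1$ uniformly in $t_0$.

Let $M=\sup_t\|v\|\le2\rho$ and $M'=\sup_t\|V\|_{L^\infty}$. Since $E$ is bounded,
we can integrate \eqref{E} from $-\infty$:
\[
|E(t)|\lesssim MM'\int_{-\infty}^te^{-2\gamma(t-t')}m(t')\,dt'\lesssim MM'.
\]
Also $|\int aV^2|\le\rho MM'$, so $M\lesssim M'$. By Sobolev embedding and
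interpolation,
\[
M\lesssim M'\lesssim\sup_t\|v\|_{H^{-1/4}}\le M^{11/12}\sup_t\|v\|_{H^{-3}}^{1/12}.
\]
As $M$ is finite, the proposition follows.
\end{proof}

\section{The Global Attractor and Its Regularity}

\subsection{Existence in $\dot H^s(\T)$}

We use the standard criterion \cite[Chapter I]{T}: a semigroup of continuous maps
on a Banach space has a global attractor if it has a bounded absorbing set and is
asymptotically compact. The latter means that $S(t_n)u_n$ has a convergent
subsequence whenever $u_n$ is bounded and $t_n\to\infty$. Both conditions hold by
Proposition \ref{gwp}, with the unit neighborhood of $\K$ as absorbing set. Thus
the global attractor $\A$ exists. It is invariant and attracted by the closed set
$\K$, so $\A\subset\K$. In particular, $\A$ is bounded in $L^2$.

\subsection{Compactness in $H^{s+3}(\T)$}

Since $S(1)\A=\A$, each point of $\A$ lies on a solution $u:\R\to\A$. All the
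bounds below are uniform in $t$ and in the choice of this solution.

Proposition \ref{lwp} with $\sigma=0$ shows that $u\in C(\R;L^2)$. As
$L^1\subset H^{-1}$, the function $u^2$ is continuous and bounded with values in
$H^{-1}$. By \eqref{KdV}, $u_t$ is then continuous and bounded with values in
$H^{-3}$. Proposition \ref{diff}, applied to $u(\cdot+\theta)$ and $u$, gives
\[
\sup_t\|u(t+\theta)-u(t)\|\lesssim\sup_t\|u(t+\theta)-u(t)\|_{H^{-3}}\lesssim|\theta|.
\]
Dividing by $|\theta|$ and letting $\theta\to0$, we obtain $\|u_t(t)\|\lesssim1$
for every $t$.

Now write \eqref{KdV} as
\[
\partial_x^3(u-\partial_x^{-3}f)=-u_t-\gamma u-\tfrac12(u^2)_x.
\]
The right side is bounded in $H^{-2}$, so $u$ is bounded in $H^1$. Then the right
side is bounded in $L^2$, and therefore $\A-\partial_x^{-3}f$ is bounded in $H^3$.

Since $\partial_x^{-3}f\in H^{s+3}$ and $s+3<3$, Rellich's theorem shows that $\A$
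is relatively compact in $H^{s+3}$. It is closed in $H^{s+3}$ because it is closed
in $H^s$. This proves Theorem \ref{main}.\qed

\end{document}
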